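\documentclass[a4paper,12pt]{article}

\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\overset{\text{\tiny ind}}{\sim}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\be}{\mathsf{Beta}}
\renewcommand{\S}{\mathcal{S}}

\title{A short proof of minimax concentration for an empirical Bayes posterior in the sparse normal mean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Martin and Walker (2014) proved that their empirical Bayes posterior for a sparse normal mean vector concentrates at the minimax rate, almost surely, when its tuning parameters lie in a certain feasible region. We give a short proof that uses only Gaussian integrals and one beta integral. It bounds an exponential moment of the posterior squared error for every sample size, with explicit constants, and it needs neither H\"older's inequality nor the law of large numbers. Their results on the posterior mean and the effective dimension follow in a few lines. The same calculation also determines, apart from a boundary case, exactly which tuning parameters give the minimax rate.
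\end{abstract}

\section{Introduction}
\label{S:intro}

The sparse normal mean model is the standard testing ground for methods of high-dimensional inference. One observes independent $X_i \sim \nm(\theta_i,1)$, $i=1,\ldots,n$, and only $s_n=o(n)$ of the means are non-zero. Under the loss $\|\hat\theta-\theta\|^2$, where $\|\cdot\|$ is the Euclidean norm, the minimax risk is of order $\eps_n = s_n\log(n/s_n)$ \citep{donoho1992}.

Two-groups priors, which mix a spike at zero with a continuous slab, can attain this rate \citep{js2004,cv2012}, but Castillo and van der Vaart showed that a Gaussian slab with a fixed center may fail to do so. \citet{mw2014} proposed centering a Gaussian slab at the data and raising the likelihood to a power $\kappa<1$. Their main result, Theorem~1 of that paper, says that the resulting posterior concentrates at rate $\eps_n$ with probability~1.

Most of the work in their proof comes from the data appearing in both the likelihood and the prior. They fix $\theta$, separate the two appearances by H\"older's inequality, and dominate the result by a new Gaussian measure. This introduces an auxiliary exponent and a complicated feasible region for the tuning parameters. \citet{mmw2017}, working in linear regression, simplified the treatment of the posterior's denominator but kept the H\"older step. That step is also used by \citet{lms2017}, and it is built into the general conditions of \citet{mw2019}. \citet{mn2020} apply the arguments of \citet{mmw2017} to normal means, under a stronger penalty on model size than the one considered here. Other arguments are available for other procedures. \citet{bn2020} obtain oracle rates by comparing the posterior weights of supports, for a prior whose slab variance depends on the support, and \citet{martin2021} gives a direct analysis of a product measure with a non-random prior inclusion probability.

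Here we remove the H\"older step. We replace the indicator of the complement of a ball by the weight $e^{t\|\theta-\theta^\star\|^2}$, which factors over coordinates, and we write a draw from the slab as the observation plus independent noise. The true mean $\theta^\star$ then cancels from the slab's contribution, leaving a single Gaussian integral. We choose $t$ to make that integral equal to~1, and the expected numerator is then at most~1.

Several ingredients are borrowed. Bounding the expected numerator of a fractional posterior is an idea of \citet{wh2001}, and exponential weights are familiar in that setting when the prior is free of data \citep{zhang2006,bpy2019}. The split into spike and slab, and the calculation for the spike, are in \citet{mw2014}. The observation that the denominator has a lower bound valid for all data is Lemma~1 of \citet{mmw2017}. Our contribution is the exact treatment of the weighted slab and what follows from it. Everything used below is proved here.

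Section~\ref{S:model} recalls the model. Section~\ref{S:theory} proves the concentration theorem and its two companions. Section~\ref{S:tuning}, which is not needed for those proofs, finds the range of tuning parameters for which concentration holds, and Section~\ref{S:discuss} concludes.

\section{The empirical Bayes model}
\label{S:model}

Fix $\alpha>0$, $\kappa\in(0,1)$, and $\sigma^2>0$. We use the fractional likelihood form of the model, from Section~3.1 of \citet{mw2014}. The data-dependent prior $\tilde\Pi_X$ is
\[
\theta_i\mid\omega \ind \omega\,\delta_0+(1-\omega)\,\nm(X_i,\sigma^2), \quad i=1,\ldots,n, \qquad \omega\sim\be(\alpha n,1).
\]
Write $\tilde\Pi_{X,\omega}$ for the conditional prior of $\theta$, and $\tilde\pi(d\omega)=\alpha n\,\omega^{\alpha n-1}\,d\omega$ for the prior of $\omega$. Let $\theta^\star$ be the true mean vector, let $\S^\star$ be its support, and put $Z_i=X_i-\theta_i^\star$. The likelihood ratio raised to the power $\kappa$ is
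\[
L(\theta)=\prod_{i=1}^n \exp\Bigl[\frac\kappa2\bigl\{Z_i^2-(X_i-\theta_i)^2\bigr\}\Bigr],
\]
and the empirical Bayes posterior is
\[
Q_n(d\theta)=\frac{L(\theta)\,\tilde\Pi_X(d\theta)}{D_n}, \qquad D_n=\int L(\theta)\,\tilde\Pi_X(d\theta).
\]
We will always write a draw from the slab as
\begin{equation}
\label{eq:slab}
\theta_i=X_i+\sigma W_i, \qquad\text{so that}\qquad \theta_i-\theta_i^\star=Z_i+\sigma W_i,
\end{equation}
where all the $Z_i$ and $W_i$ are independent standard normal variables.

As in the original paper, $\theta^\star$ is called $s_n$-sparse if $\#\S^\star=s_n$, with $s_n\to\infty$ and $s_n=o(n)$. Our almost sure statements hold however the samples for different $n$ are coupled.

\section{Empirical Bayes posterior asymptotics}
\label{S:theory}

\subsection{Lower bound on the denominator}

Throughout, let $C=e(1+\alpha)(1+\kappa\sigma^2)^{1/2}$.

\begin{lem}
\label{lem:den}
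If $\#\S^\star=s\geq1$, then $D_n\geq\frac{\alpha}{1+\alpha}\bigl(\frac{s}{Cn}\bigr)^s$ for every $X$.
\end{lem}

\begin{proof}
Keep only those prior draws that use the slab exactly on $\S^\star$. For these, $L(\theta)\geq\prod_{i\in\S^\star}e^{-\kappa\sigma^2W_i^2/2}$, which has mean $(1+\kappa\sigma^2)^{-s/2}$. With $r=(1+\alpha)n$, their prior probability is
\[
\alpha n\int_0^1\omega^{r-s-1}(1-\omega)^s\,d\omega=\frac{\alpha n\,s!}{r(r-1)\cdots(r-s)}\geq\frac{\alpha}{1+\alpha}\Bigl(\frac{s}{er}\Bigr)^s,
\]
because $s!\geq(s/e)^s$. Multiply the two factors.
\end{proof}

\subsection{Upper bound on the numerator}

For real $t\leq\kappa(1-\kappa)/2$, define
\[
N_t(\omega)=\int e^{t\|\theta-\theta^\star\|^2}L(\theta)\,\tilde\Pi_{X,\omega}(d\theta), \qquad
m_t=\bigl\{(1-\kappa)(1+\kappa\sigma^2)-2t(1+\sigma^2)\bigr\}^{-1/2}.
\]
The quantity in braces is at least $(1-\kappa)^2$, its value at $t=\kappa(1-\kappa)/2$.

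\begin{lem}
\label{lem:num}
For every $\theta^\star$ and $\omega$, $\E_{\theta^\star}N_t(\omega)\leq\{\omega+(1-\omega)m_t\}^n$.
\end{lem}

\begin{proof}
Given $\omega$, the pairs $(X_i,\theta_i)$ are independent, so the expectation is a product over $i$. In the $i$th factor the spike has weight $\omega$ and contributes
\[
\E\exp\Bigl[t\theta_i^{\star2}+\frac\kappa2\bigl\{Z_i^2-(\theta_i^\star+Z_i)^2\bigr\}\Bigr]
=\exp\Bigl[\Bigl\{t-\frac{\kappa(1-\kappa)}2\Bigr\}\theta_i^{\star2}\Bigr]\leq1.
\]
The slab has weight $1-\omega$ and, by \eqref{eq:slab}, contributes
\[
\E\exp\Bigl\{t(Z_i+\sigma W_i)^2+\frac\kappa2(Z_i^2-\sigma^2W_i^2)\Bigr\}
=\frac1{2\pi}\int_{\RR^2}e^{-u^\top Bu/2}\,du,
\]
where
\[
B=\begin{pmatrix}1-\kappa-2t&-2t\sigma\\-2t\sigma&1+(\kappa-2t)\sigma^2\end{pmatrix}.
\]
Since $B_{22}>0$ and $\det B=m_t^{-2}>0$, the matrix is positive definite and the contribution equals $m_t$.
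\end{proof}

\subsection{Concentration}

Let $A_{M\eps_n}=\{\theta:\|\theta-\theta^\star\|^2>M\eps_n\}$. Theorem~1 of \citet{mw2014} states that, for $s_n$-sparse $\theta^\star$, there is an $M$ with $Q_n(A_{M\eps_n})\to0$ almost surely, provided that for some $\beta>1$ the pair $(\kappa,\sigma^2)$ belongs to
\[
R_\beta=\Bigl\{(\kappa,\sigma^2):\frac1{\sigma^2(1+\beta/\sigma^2)^{1/\beta}}-\frac1{\sigma^2+\beta}<\frac{\kappa[(1-\kappa)\beta-1]}{\beta-1}\Bigr\}.
\]
The following theorem contains that statement. Its constant is the solution of $m_c=1$, namely
\begin{equation}
\label{eq:c}
c=\frac{\kappa\{(1-\kappa)\sigma^2-1\}}{2(1+\sigma^2)}<\frac{\kappa(1-\kappa)}2.
\end{equation}

\begin{thm}
\label{thm:main}
Suppose that $(1-\kappa)\sigma^2>1$, so that $c>0$; this is the case on every $R_\beta$, $\beta>1$. Then, for all $n$ and all $\theta^\star$ with $\#\S^\star=s\geq1$,
\begin{equation}
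\label{eq:moment}
\E_{\theta^\star}\int e^{c\|\theta-\theta^\star\|^2}\,Q_n(d\theta)\leq\frac{1+\alpha}\alpha\Bigl(\frac{Cn}s\Bigr)^s.
\end{equation}
If $\theta^\star$ is $s_n$-sparse and $M>1/c$, then $Q_n(A_{M\eps_n})\to0$ with $\prob_{\theta^\star}$-probability~1.
\end{thm}

\begin{proof}
The integral in \eqref{eq:moment} is $D_n^{-1}\int N_c\,d\tilde\pi$. Lemma~\ref{lem:num} gives $\E_{\theta^\star}N_c(\omega)\leq1$, so \eqref{eq:moment} follows from Lemma~\ref{lem:den}.

Put $\delta=(cM-1)/2$. By Markov's inequality and $s_n=o(\eps_n)$, for large $n$,
\[
\E_{\theta^\star}Q_n(A_{M\eps_n})\leq\tfrac{1+\alpha}\alpha\,C^{s_n}e^{-(cM-1)\eps_n}\leq e^{-\delta\eps_n}.
\]
Fix $k>1/\delta$. Since $x\log(n/x)$ increases on $(0,n/e]$, eventually $\eps_n\geq k\log(n/k)$, so these bounds are summable. Hence $\sum_nQ_n(A_{M\eps_n})$ is almost surely finite, and its terms tend to zero.

It remains to check the claim about $R_\beta$. Bernoulli's inequality gives $(1+\beta/\sigma^2)^{1/\beta}\leq1+1/\sigma^2$, so the left side of the inequality defining $R_\beta$ is at least $(\beta-1)/\{(\sigma^2+1)(\sigma^2+\beta)\}$. With $x=\kappa(\sigma^2+\beta)$ and $y=\{(1-\kappa)\beta-1\}(\sigma^2+1)$, membership in $R_\beta$ therefore implies
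\[
(\beta-1)^2<xy\leq\Bigl(\frac{x+y}2\Bigr)^2=(\beta-1)^2\Bigl\{\frac{1+(1-\kappa)\sigma^2}2\Bigr\}^2,
\]
and so $(1-\kappa)\sigma^2>1$.
\end{proof}

\begin{remark}
The last paragraph of the proof serves only to compare hypotheses; $\beta$ plays no part in the concentration argument. \citet{mw2014} noticed that the curve $(1-\kappa)\sigma^2=1$ describes the edge of $R_\beta$ for large $\beta$ and $\kappa$ near~1. Lemma~\ref{lem:num} gives this curve a direct meaning: it is where $m_0=1$, that is, where a slab coordinate contributes an expected factor of exactly~1 to the posterior weight.
\end{remark}

\subsection{Posterior mean and effective dimension}

Theorems~2 and~3 of \citet{mw2014} follow from the same bounds. Let $\hat\theta_n=\int\theta\,Q_n(d\theta)$.

\begin{thm}
\label{thm:mean}
If $(1-\kappa)\sigma^2>1$ and $\#\S^\star=s\geq1$, then
\[
\E_{\theta^\star}\|\hat\theta_n-\theta^\star\|^2\leq c^{-1}\bigl\{s\log(Cn/s)+\log(1+1/\alpha)\bigr\}.
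\]
For $s_n$-sparse $\theta^\star$, the right side is $\{c^{-1}+o(1)\}\eps_n$.
\end{thm}

\begin{proof}
By Jensen's inequality, $\exp\{c\,\E_{\theta^\star}\|\hat\theta_n-\theta^\star\|^2\}$ is at most the left side of \eqref{eq:moment}.
\end{proof}

\begin{thm}
\label{thm:dim}
If $(1-\kappa)\sigma^2>1$, $\theta^\star$ is $s_n$-sparse, and $K>1/\alpha$, then the posterior probability that $1-\omega>K\eps_n/n$ has expectation tending to zero.
\end{thm}

\begin{proof}
For large $n$, let $w_n=1-K\eps_n/n\in(0,1)$. The probability in question is $D_n^{-1}\int_0^{w_n}N_0\,d\tilde\pi$. Since $N_0\leq N_c$, the integral has expectation at most $w_n^{\alpha n}\leq e^{-\alpha K\eps_n}$. Lemma~\ref{lem:den} gives $D_n^{-1}\leq e^{\eps_n+O(s_n)}$, and $\alpha K>1$.
\end{proof}

\section{The range of the tuning parameters}
\label{S:tuning}

The simulations of \citet{mw2014} use $\kappa=0.99$ and $\sigma^2=100$. This pair has $(1-\kappa)\sigma^2=1$, so it lies in no $R_\beta$. It is covered, for each fixed $\alpha>0$, by part~(a) of the next result. The idea is that the prior on $\omega$ can absorb a slab factor $m_0$ larger than~1, as long as $m_0<1+\alpha$.

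\begin{thm}
\label{thm:sharp}
Let $\theta^\star$ be $s_n$-sparse, and put $\Delta=(1+\alpha)^2(1-\kappa)(1+\kappa\sigma^2)$.
\begin{itemize}
\item[\rm(a)] If $\Delta>1$, then there is an $M>0$ such that $Q_n(A_{M\eps_n})\to0$ with $\prob_{\theta^\star}$-probability~1.
\item[\rm(b)] If $\Delta<1$, then there is a $\delta>0$ such that $Q_n(\|\theta-\theta^\star\|^2\leq\delta n)\to0$ in $\prob_{\theta^\star}$-probability. Since $\eps_n=o(n)$, no $M$ as in {\rm(a)} exists.
\end{itemize}
\end{thm}

\begin{proof}
(a) Here $m_0<1+\alpha$. By continuity, there are $t\in(0,\kappa(1-\kappa)/2]$ and $b\in(0,\alpha)$ with $m_t\leq1+b$. Convexity gives $1+b(1-\omega)\leq\omega^{-b}$, so Lemma~\ref{lem:num} yields
\[
\E_{\theta^\star}\int N_t\,d\tilde\pi\leq\int\omega^{-bn}\,\tilde\pi(d\omega)=\frac\alpha{\alpha-b}.
\]
Thus \eqref{eq:moment} holds with $t$ in place of $c$ and an extra constant factor. The rest is as in Theorem~\ref{thm:main}.

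(b) Here $m_0>1+\alpha$, so the constant $c$ in \eqref{eq:c} is negative. Lemma~\ref{lem:num} still gives $\E_{\theta^\star}\int N_c\,d\tilde\pi\leq1$, and
\[
Q_n(\|\theta-\theta^\star\|^2\leq\delta n)\leq e^{|c|\delta n}D_n^{-1}\int N_c\,d\tilde\pi.
\]
It is enough to find $\eta>0$ with $\prob_{\theta^\star}(D_n>e^{\eta n})\to1$, for then any $\delta<\eta/|c|$ will do.

Let $\gamma=(1+\kappa\sigma^2)^{-1/2}$ and $Y_i=\gamma e^{\kappa Z_i^2/2}$, so that $\E Y_i=m_0$. Discarding the spike on $\S^\star$ gives
\[
N_0(\omega)\geq\{(1-\omega)\gamma\}^{s_n}\prod_{i\notin\S^\star}\{\omega+(1-\omega)Y_i\}.
\]
The function $h(w)=\alpha\log(1-w)+\E\log(1-w+wY_1)$ vanishes at $0$. By concavity and monotone convergence, its right derivative there is $m_0-1-\alpha>0$. Fix $w\in(0,1)$ with $h(w)>0$. For large $n$, the interval $[1-w,\,1-w+1/n]$ has $\tilde\pi$-probability at least $\alpha(1-w)^{\alpha n}$, and on it $1-\omega\geq w\{1-(nw)^{-1}\}$. Therefore
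\[
D_n\geq\alpha(1-w)^{\alpha n}\Bigl(1-\frac1{nw}\Bigr)^n(w\gamma)^{s_n}\prod_{i\notin\S^\star}(1-w+wY_i).
\]
By the weak law of large numbers and $s_n=o(n)$, the logarithm of the right side, divided by $n$, tends to $h(w)$ in probability. Take $\eta=h(w)/2$.
\end{proof}

\section{Discussion}
\label{S:discuss}

The concentration theorem of \citet{mw2014} rests on two facts. The denominator is at least the prior probability of the true support, up to a factor exponential in $s_n$, and this supplies the rate. The numerator, even after weighting by $e^{c\|\theta-\theta^\star\|^2}$, has expectation at most~1. The second fact is easy because a slab centered at the observation moves with $\theta_i^\star$. Its contribution is the same for every signal size, which also explains why its Gaussian tails do no harm.

We have not tried to optimize the constant $1/c$, and Theorem~\ref{thm:sharp} leaves the case $\Delta=1$ open. A natural next step is to apply the same calculation to empirical priors centered at least squares estimators, where it may again replace the H\"older step.

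\end{document}
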